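\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Ulrich representation type of determinantal loci]{On a conjecture on the Ulrich representation type of determinantal loci}
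\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleppe and Mir\'o-Roig conjectured that a general linear standard determinantal variety of positive dimension and codimension at least two is Ulrich wild, unless it is a linear space, a rational normal curve, or a surface scroll of degree three or four. We prove this conjecture. Outside the numerical types of these exceptions we also remove the generality assumption: every matrix of linear forms whose maximal minors vanish in the expected codimension defines an Ulrich wild scheme.
\end{abstract}

\maketitle

\section{Introduction}

Eisenbud, Schreyer and Weyman asked in \cite{ESW} whether every embedded projective variety carries an Ulrich sheaf. Anghel has recently given smooth counterexamples \cite{An}. For a variety which does carry such sheaves, the next problem is to decide how many there are, and whether one can hope to classify them.

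This is measured by the representation type, a notion applied to bundles on projective curves in \cite{DG}. A projective scheme is \emph{Ulrich wild} if it carries families of pairwise non-isomorphic indecomposable Ulrich sheaves of arbitrarily large dimension. For the larger class of arithmetically Cohen--Macaulay (aCM) sheaves the picture is well understood: the aCM varieties of finite type are listed in \cite{EH}, and by \cite{FP} integral aCM varieties other than cones are wild apart from a short list. Much less is known for Ulrich sheaves, especially in high dimension. Segre varieties \cite{CMP} and rational normal scrolls \cite{MR} were the first classes treated in arbitrary dimension.
\medskip

Determinantal loci are a natural generalisation of scrolls. Let
\[
s:\cO_{\PP^l}(-1)^{\oplus n}\longrightarrow\cO_{\PP^l}^{\oplus m},\qquad n\le m,
\]
be a matrix of linear forms over $\CC$, and let $X=D_{n-1}(s)$ be the scheme defined by its maximal minors. We call $X$ a \emph{linear determinantal locus} if it has the expected codimension $c=m-n+1$. We write $d=l-c$ for its dimension and always assume $d\ge1$. Ulrich sheaves on $X$ related to its normal sheaf were constructed in \cite{KMR1}, and Benedetti and Tanturri \cite{BT} did the same for all the exterior powers of the normal sheaf.

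In \cite{KMR2}, Kleppe and Mir\'o-Roig studied iterated extensions of Ulrich sheaves of rank one on a general $X$. They obtained Ulrich wildness under numerical restrictions on $n$, $c$ and $d$. They then conjectured \cite[Conjecture 6.1]{KMR2} that a general linear determinantal locus with $c\ge2$ is Ulrich wild, with the following exceptions:
\begin{itemize}
\item[$i)$] linear spaces ($n=1$);
\item[$ii)$] rational normal curves ($n=2$, $d=1$);
\item[$iii)$] the cubic scroll in $\PP^4$ and the quartic scroll in $\PP^5$ ($n=d=2$, $c=2,3$).
\end{itemize}
The quartic scroll is tame \cite{FM}, and the others are of finite type \cite{EH}. We prove the conjecture in a form which holds for every matrix.

\begin{thmA}
Let $X$ be a linear determinantal locus of codimension $c\ge2$ and dimension $d\ge1$. Assume that
\begin{equation}\tag{$*$}\label{star}
n\ge3,\qquad\text{or}\qquad n=2\ \text{ and }\ c(d-1)\ge4.
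\end{equation}
Then:
\begin{itemize}
\item[$i)$] $X$ is Ulrich wild;
\item[$ii)$] if moreover $d\ge2$ and $X$ is nonsingular in codimension two, then $X$ is strictly Ulrich wild: the finite-dimensional representations of the Kronecker quiver with three arrows form a full subcategory of the Ulrich sheaves on $X$.
\end{itemize}
\end{thmA}

Condition \eqref{star} excludes exactly the numerical types listed above. In $i)$ the scheme $X$ may be singular, reducible or non-reduced. The hypothesis on the singularities in $ii)$ holds for general $s$.

The main point is to pair an Ulrich sheaf of rank one with one of high rank, for which the number of extensions can be bounded from below in every dimension. Put $F=(\CC^m)^\vee$ and $G=(\CC^n)^\vee$. Let $\cM$ be the cokernel of the transposed matrix $F\otimes\cO(-1)\to G\otimes\cO$, and let $\cL=\Sym^c\cM$. The sheaf $\cL$ is Ulrich; up to a twist it is the sheaf $\mathcal W_0$ of \cite{BT}.

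\begin{thmB}
Let $X$ be a linear determinantal locus with $n\ge2$. There is an Ulrich sheaf $\cU$ on $X$ whose resolution on $\PP^l$ has terms
\[
\wedge^{u+1}F\otimes S^{(c,c-u)}G\otimes\cO_{\PP^l}(-u),\qquad 0\le u\le c.
\]
If $X$ is normal, then $\cU$ has rank $\rho=\binom{m}{c+1}$ and
\[
\dim\Ext^1_X(\cL,\cU)-\dim\Hom_X(\cL,\cU)\ \ge\ \gamma\rho,
\]
where
\[
\gamma=c(d-1)-1+c(c+1)\,\frac{n-2}{n-1}.
\]
\end{thmB}

Here $S^\lambda$ denotes a Schur functor. For the generic matrix, the resolution in Theorem B has the form of the equivariant pure resolutions supported on determinantal varieties in \cite{EFW}, and we claim no novelty for it. What matters is a short exact sequence expressing $\cU$ through $\Sym^c\cM$ and $\Sym^{c+1}\cM$, from which the inequality follows with no computation of higher cohomology. To pass from general to arbitrary matrices we use the semicontinuity of the dimension of a scheme of modules. This idea comes from the theory of degenerations of finite-dimensional algebras, see \cite{Ge}.

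The results concern maximal minors of matrices of linear forms. We do not settle the representation type for smaller minors or for entries of higher degree.
\medskip

In Section \ref{sec2} we describe Ulrich sheaves by commuting matrices and give two criteria for wildness. Section \ref{sec3} contains the construction of $\cU$ and the proof of Theorem B. Theorem A is deduced in Section \ref{sec4}.

\section{A few preliminaries}\label{sec2}

In this section $X\subset\PP^l$ is any closed subscheme of pure dimension $d\ge1$ and codimension $c$. We denote by $S$ the coordinate ring of $\PP^l$ and by $R=S/I$ that of $X$.

\subsection{Ulrich sheaves and commuting matrices}

Choose coordinates
\[
x_0,\dots,x_d,\ y_1,\dots,y_c
\]
such that the $x_i$ have no common zero on $X$. Then $R$ is finite over $T=\CC[x_0,\dots,x_d]$, and we get a finite projection $\pi:X\to\PP^d$. A coherent $\cO_X$-module $\cE$ is \emph{Ulrich} if $\pi_*\cE$ is a trivial bundle. By \cite[Proposition 2.1]{ESW}, this happens exactly when $E=\bigoplus_tH^0(\cE(t))$ has a linear $S$-free resolution of length $c$ with generators in degree zero. Thus the condition does not depend on $\pi$. Our sheaves are always annihilated by $I$. When $X$ is reducible, we allow their support to be a union of components.

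We say that a graded $R$-module $E$ is \emph{Ulrich of size} $\nu$ if $E\cong T^{\oplus\nu}$ as a graded $T$-module. A graded $R$-module generated in degree zero with a linear $S$-free resolution of length $c$ is Ulrich. Indeed, it is Cohen--Macaulay, hence $T$-free, and the last term of the resolution shows that the socle of $E/(x_0,\dots,x_d)E$ lies in degree zero.

Ulrich modules and Ulrich sheaves are both closed under extensions, and sheafification is an exact equivalence between the two categories. We therefore work with modules, and write
\[
\hom(A,B)=\dim\Hom_R(A,B)_0,\qquad \ext^1(A,B)=\dim\Ext^1_R(A,B)_0.
\]
A morphism of degree zero between Ulrich modules is a constant matrix in any bases over $T$. Its kernel and cokernel are then Ulrich, so Ulrich modules form an abelian category in which every object has finite length. We call an Ulrich module \emph{irreducible} if it is a simple object of this category.

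If $R$ is a domain, a non-zero Ulrich module is torsion-free and has positive rank. Its length is thus at most its rank, and Schur's lemma gives
\begin{equation}\label{eq_hom}
\hom(A,B)\le\rank(A)\rank(B).
\end{equation}

A structure of graded $R$-module on $T^{\oplus\nu}$ is a $c$-tuple $(\Phi_1,\dots,\Phi_c)$ of commuting $\nu\times\nu$ matrices with entries in $T_1$, such that
\[
f(x_0,\dots,x_d,\Phi_1,\dots,\Phi_c)=0\qquad\text{for all }f\in I.
\]
These tuples form an affine scheme $\Rep_\nu(X)$ of finite type; compare \cite{VdB} for the case of generalised Clifford algebras. It carries a tautological flat family of Ulrich sheaves, and the orbits of $\GL(\nu)$ are the isomorphism classes. For an Ulrich module $E$ of size $\nu$ we set
\[
\mu(E)=\dim_E\Rep_\nu(X)-\nu^2,
\]
where $\dim_E$ is the local dimension at any point representing $E$.

\subsection{Counting parameters}

\begin{lemma}\label{lem_count}
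For any two Ulrich modules $A$ and $B$ we have
\[
\mu(A\oplus B)\ \ge\ \ext^1(A,B)-\hom(A\oplus B,A\oplus B).
\]
\end{lemma}

\begin{proof}
Let $\nu_A,\nu_B$ be the sizes, $\nu=\nu_A+\nu_B$, and $E=B\oplus A$. Let $Z\subset\Rep_\nu(X)$ consist of the block upper triangular tuples whose diagonal blocks are fixed tuples representing $B$ and $A$. The equations are linear in the off-diagonal blocks, so $Z$ is a vector space. Each $z\in Z$ is an extension $E_z$ of $A$ by $B$. Every extension arises in this way, since it splits over $T$. Changing the splitting gives the exact sequence
\[
0\to\Hom_R(A,B)_0\to\Hom_\CC(A_0,B_0)\to Z\to\Ext^1_R(A,B)_0\to0,
\]
so that $\dim Z=\nu_A\nu_B+\ext^1(A,B)-\hom(A,B)$.

The image of the action map $\GL(\nu)\times Z\to\Rep_\nu(X)$ is irreducible and contains $E$. Its fibre over $E$ is the set of pairs $(g,z)$ with $g:E_z\to E$ an isomorphism, and here $g$ determines $z$. The restriction $\iota=g|_B$ lies in $\Hom_R(B,E)_0$. Once $\iota$ is fixed, the induced isomorphism $A\to E/\iota(B)$ is determined up to $\Aut(A)$. Once this is fixed too, $g$ is determined up to $\Hom_\CC(A_0,B_0)$. The fibre thus has dimension at most
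\[
\hom(B,B)+\hom(B,A)+\hom(A,A)+\nu_A\nu_B.
\]
The dimension of the image is at least $\nu^2+\dim Z$ minus this number, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem_wild}
If the numbers $(\dim\Rep_\nu(X)-\nu^2)/\nu$ are not bounded from above, then $X$ is Ulrich wild.
\end{lemma}

\begin{proof}
The decomposable modules in $\Rep_\nu(X)$ form the union of the images of the schemes $\GL(\nu)\times\Rep_{\nu'}(X)\times\Rep_{\nu-\nu'}(X)$, for $0<\nu'<\nu$. The indecomposable ones therefore form an invariant constructible set.

By Rosenlicht's theorem \cite{Ro} and noetherian induction, this set is a finite union of invariant irreducible locally closed subsets $Z$, each with a geometric quotient $Z\to Q$. We may arrange that $Q$ is smooth and affine, and that some irreducible subvariety $Y\subset Z$ is finite and \'etale over $Q$. For this, take the closure of a closed point of the generic fibre and shrink $Q$. Every indecomposable Ulrich module is then represented in one of the varieties $Y$.

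Suppose that $\dim Y\le p$ for all these varieties and all $\nu$. A module of size $\nu$ is a sum of at most $\nu$ indecomposable ones. Hence $\Rep_\nu(X)$ is covered by the images of finitely many products $\GL(\nu)\times Y_1\times\dots\times Y_k$ with $k\le\nu$. It follows that $\dim\Rep_\nu(X)\le\nu^2+p\nu$, against the hypothesis.

So $\dim Y$ can be arbitrarily large. Fix $y\in Y$, with image $q\in Q$. Choose an irreducible hypersurface $Y'\subset Y$ through $y$ which avoids the other points over $q$. The finite map $Y'\to Q$ has a single reduced point over $q$, so it is a closed immersion over a neighbourhood of $q$. An open subset of $Y'$ thus parametrises pairwise non-isomorphic indecomposable Ulrich sheaves.
\end{proof}

\subsection{Kronecker subcategories}

The second criterion is standard; see \cite{FP} for a more general version.

\begin{lemma}\label{lem_kron}
Let $A,B$ be non-isomorphic irreducible Ulrich modules with $\ext^1(A,B)\ge3$. Then $X$ is strictly Ulrich wild.
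\end{lemma}

\begin{proof}
Choose independent classes $\xi_1,\xi_2,\xi_3\in\Ext^1_R(A,B)_0$. To three linear maps $f_i:V\to W$ we associate the extension
\[
0\to B\otimes W\to E\to A\otimes V\to0
\]
with class $\sum\xi_i\otimes f_i$. There are no non-zero morphisms between $A$ and $B$ in either direction, and their endomorphisms are scalars. A morphism $E\to E'$ of two such extensions therefore induces linear maps $V\to V'$ and $W\to W'$, and is determined by them. A pair of linear maps lifts to $E\to E'$ exactly when it is compatible with the extension classes. As the $\xi_i$ are independent, this means that it intertwines $f_i$ and $f_i'$ for each $i$.
\end{proof}

\section{Some resolutions and extensions on determinantal loci}\label{sec3}

From now on $X=D_{n-1}(s)$ is a linear determinantal locus with $n\ge2$. Let $\varphi:F\otimes S(-1)\to G\otimes S$ be the transpose of $s$, let $I$ be its ideal of maximal minors, and put $M=\coker\varphi$. The Eagon--Northcott and Buchsbaum--Rim complexes show that $R=S/I$ is Cohen--Macaulay and that $M$ is a maximal Cohen--Macaulay $R$-module \cite[Theorem A2.10]{Ei}.

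We use the following form of the acyclicity lemma of Peskine and Szpiro: a complex of finite free $S$-modules in homological degrees $0,\dots,c$ whose homology is supported in codimension at least $c$ has no homology in positive degrees.

\subsection{Two strands of a Koszul complex}

Regard $\varphi$ as $m$ elements of bidegree $(1,1)$ in $S\otimes\Sym G$. The part of degree $j$ in $G$ of their Koszul complex is a linear complex $C^j$ of free $S$-modules, with
\[
C^j_i=\wedge^iF\otimes\Sym^{j-i}G\otimes S(-i),\qquad H_0(C^j)=\Sym^jM.
\]
Equivalently, $C^j$ is the $j$-th symmetric power of the two-term complex $\varphi$. Put
\[
L=\Sym^cM,\qquad L'=\Sym^{c+1}M.
\]

\begin{lemma}\label{lem_local}
Let $j\ge c$, and let $\mathfrak p\subset S$ be a prime at which $\varphi$ has rank at least $n-1$. Then $C^j_{\mathfrak p}$ is a resolution of a module isomorphic to $(S/I)_{\mathfrak p}$. In particular, the homology of $C^j$ is supported on $V(I)$.
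\end{lemma}

\begin{proof}
Over $S_{\mathfrak p}$, the map $\varphi$ is the direct sum of an isomorphism and a map $S_{\mathfrak p}^{\oplus c}\to S_{\mathfrak p}$ whose entries $h_1,\dots,h_c$ generate $I_{\mathfrak p}$. The positive symmetric powers of an isomorphism are contractible. As $j\ge c$, it follows that $C^j_{\mathfrak p}$ is homotopy equivalent to the full Koszul complex on $h_1,\dots,h_c$. Since $I$ has codimension $c$, these elements either generate the unit ideal or form a regular sequence.
\end{proof}

By the acyclicity lemma, $C^c$ is a resolution of $L$. Hence $L$ is Ulrich.

Let $g_1,\dots,g_n$ be a basis of $G$, and let $\partial_1,\dots,\partial_n$ be the corresponding partial derivatives on $\Sym G$. Multiplication by $g_k$ is a morphism of complexes $C^c\to C^{c+1}$. We thus have a morphism of complexes
\[
\theta=\sum_{k=1}^n\partial_k\otimes g_k:\ \Sym^{c+1}G\otimes C^c\longrightarrow\Sym^cG\otimes C^{c+1}.
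\]

\begin{lemma}\label{lem_theta}
The map $\theta_0$ is an isomorphism. For $1\le i\le c+1$, the map $\theta_i$ is split injective, with cokernel $\wedge^iF\otimes S^{(c,c+1-i)}G\otimes S(-i)$.
\end{lemma}

\begin{proof}
The map $\theta_i$ is the identity of $\wedge^iF\otimes S(-i)$ tensored with
\[
\sum_k\partial_k\otimes g_k:\ \Sym^{c+1}G\otimes\Sym^{c-i}G\longrightarrow\Sym^cG\otimes\Sym^{c+1-i}G.
\]
This is the lowering operator of $\mathfrak{sl}_2$ on $\Sym^{2c+1-i}(G\otimes\CC^2)$, restricted to the space of weight $i+1>0$. It is therefore injective. For $i=0$ the two sides have the same dimension. For $i\ge1$ the cokernel is given by Pieri's rule.
\end{proof}

\subsection{The module $U$}

Define a complex $D$ by $D_u=(\coker\theta)_{u+1}(1)$, and put $U=H_0(D)$. By Lemma \ref{lem_theta},
\[
D_u=\wedge^{u+1}F\otimes S^{(c,c-u)}G\otimes S(-u),\qquad0\le u\le c.
\]
The differentials of $D$ depend linearly on $\varphi$.

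\begin{proposition}\label{prop_U}
The complex $D$ is a resolution of $U$, and $U$ is an Ulrich $R$-module. If $R$ is reduced, there is an exact sequence of graded $R$-modules
\begin{equation}\label{eq_main}
0\to U\to\Sym^{c+1}G\otimes L(1)\to\Sym^cG\otimes L'(1)\to0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem_local}, the homology of $D$ is supported on $V(I)$. As $D$ has length $c$, it is a resolution. Consequently $U$ is Cohen--Macaulay of codimension $c$, and its associated primes are minimal primes of $I$. Since $H_1(C^c)=0$, the long exact sequence of $\theta$ reads
\[
0\to\Sym^cG\otimes H_1(C^{c+1})\to U(-1)\to\Sym^{c+1}G\otimes L\to\Sym^cG\otimes L'\to0.
\]

Assume that $R$ is reduced, and let $\mathfrak p$ be a minimal prime of $I$. Then $I_{\mathfrak p}=\mathfrak pS_{\mathfrak p}$. If $\varphi$ had rank at most $n-2$ at $\mathfrak p$, we would have $I_{\mathfrak p}\subset\mathfrak p^2S_{\mathfrak p}$. So the rank is $n-1$, and $H_1(C^{c+1})_{\mathfrak p}=0$ by Lemma \ref{lem_local}. A submodule of $U$ which vanishes at all associated primes of $U$ is zero. This proves \eqref{eq_main}, and shows that $IU=0$ in this case.

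The above applies in particular to the generic $n\times m$ matrix, whose maximal minors generate a prime ideal. For an arbitrary $\varphi$, the module $U$ is obtained from the generic one by base change, because it is the cokernel of $D_1\to D_0$. Hence $IU=0$ always, and $U$ is an Ulrich $R$-module.
\end{proof}

\subsection{A lower bound for the extensions}

\begin{proposition}\label{prop_ext}
Assume that $X$ is normal. Then $L$ has rank one, $U$ has rank $\rho=\binom m{c+1}$, and
\[
\ext^1(L,U)-\hom(L,U)\ge\gamma\rho.
\]
\end{proposition}

\begin{proof}
The ring $R$ is Cohen--Macaulay of dimension at least two, and normal away from the vertex. It is thus a normal domain. By Lemma \ref{lem_local} and the proof of Proposition \ref{prop_U}, the modules $M$, $L$ and $L'$ have rank one. Put $\sigma=\dim\Sym^cG=\binom mc$. Then
\[
\dim\Sym^{c+1}G=\sigma+\rho,\qquad (n-1)\sigma=(c+1)\rho,
\]
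and \eqref{eq_main} gives $\rank(U)=\rho$.

Applying $\Hom_R(L,-)$ to \eqref{eq_main} and taking degree zero, we obtain the exact sequence
\begin{multline*}
0\to\Hom_R(L,U)_0\to\Sym^{c+1}G\otimes\Hom_R(L,L)_1\to\\
\to\Sym^cG\otimes\Hom_R(L,L')_1\to\Ext^1_R(L,U)_0.
\end{multline*}
Since $R$ is normal and $L$ is torsion-free of rank one, $\Hom_R(L,L)=R$. Its part of degree one has dimension $l+1$, because $n\ge2$.

Multiplication in the symmetric algebra of $M$ gives a map $M\to\Hom_R(L,L')$ of degree zero. It is an isomorphism at the generic point, and $M$ is torsion-free, so it is injective. Therefore
\[
\dim\Hom_R(L,L')_1\ge\dim M_1\ge n(l+1)-m.
\]
It follows that
\begin{align*}
\ext^1(L,U)-\hom(L,U)&\ge\sigma\bigl(n(l+1)-m\bigr)-(\sigma+\rho)(l+1)\\
&=\rho\Bigl(c(l+1)-\frac{m(c+1)}{n-1}\Bigr).
\end{align*}
Substituting $l=c+d$ and $m=n-1+c$, the last factor becomes $\gamma$.
\end{proof}

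Theorem B follows from Propositions \ref{prop_U} and \ref{prop_ext}, with $\cU$ the sheaf associated to $U$.

\section{The representation type}\label{sec4}

Throughout this section $c\ge2$ and \eqref{star} holds. We record the size of $\gamma$:
\begin{equation}\label{eq_gamma}
\begin{aligned}
\gamma&=c(d-1)-1\ge3&&\text{if }n=2,\\
\gamma&\ge c(d-1)-1+\tfrac12c(c+1)\ge2d&&\text{if }n\ge3.
\end{aligned}
\end{equation}

\subsection{Loci with small singular locus}

Let $P$ be the affine space of all matrices $s$. The universal locus $\{(s,x):\rank s(x)\le r\}\subset P\times\PP^l$ is locally trivial over $\PP^l$. Its fibre is the product of a generic determinantal variety and an affine space. By generic smoothness, for general $s$ the scheme $X$ is smooth outside $D_{n-2}(s)$, and the latter is empty or of codimension $c+2$ in $X$. A general $X$ is therefore normal and nonsingular in codimension two.

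\begin{theorem}\label{thm_strict}
If $d\ge2$ and $X$ is nonsingular in codimension two, then $X$ is strictly Ulrich wild.
\end{theorem}

\begin{proof}
The singular locus $\Sigma$ of $\operatorname{Spec}R$ has codimension at least three. As $R$ is Cohen--Macaulay, it is normal, and
\[
H^1(\operatorname{Spec}R\smallsetminus\Sigma,\cO)=H^2_\Sigma(R)=0.
\]
The maximal Cohen--Macaulay module $L$ is invertible outside $\Sigma$. Every self-extension of $L$ thus splits outside $\Sigma$. The splitting extends across $\Sigma$, since all the modules involved are reflexive. Hence $\ext^1(L,L)=0$.

Let $B_1,\dots,B_k$ be the composition factors of $U$ in the category of Ulrich modules, so that $k\le\rho$. By Proposition \ref{prop_ext} and \eqref{eq_gamma},
\[
\sum_{i=1}^k\ext^1(L,B_i)\ge\ext^1(L,U)\ge3\rho.
\]
Some $B_i$ therefore satisfies $\ext^1(L,B_i)\ge3$, and it cannot be isomorphic to $L$. The module $L$ is irreducible because it has rank one. We conclude by Lemma \ref{lem_kron}.
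\end{proof}

\subsection{Arbitrary loci}

The factor $B_i$ in the last proof is not explicit, so we cannot follow it as $s$ specialises. We follow instead the modules
\[
E_b=L^{\oplus\rho b}\oplus U^{\oplus b},\qquad b\ge1,
\]
which are Ulrich on every linear determinantal locus. Their size is $b$ times a constant depending only on $n$ and $m$.

\begin{proposition}\label{prop_general}
If $s$ is general, then $\mu(E_b)\ge\rho^2b^2$ for all $b\ge1$.
\end{proposition}

\begin{proof}
Assume first that $d\ge2$. We apply Lemma \ref{lem_count} with $A=L^{\oplus\rho b}$ and $B=U^{\oplus b}$. By \eqref{eq_hom} we have $\hom(L,L)=1$ and $\hom(U,U)\le\rho^2$. Together with Proposition \ref{prop_ext} this gives
\begin{equation}\label{eq_mu}
\mu(E_b)\ge\rho^2b^2\Bigl(\gamma-2-\frac{\hom(U,L)}{\rho}\Bigr).
\end{equation}
Also $\hom(U,L)\le\rho$ by \eqref{eq_hom}, so we are done if $\gamma\ge4$.

By \eqref{eq_gamma}, the remaining cases with $d\ge2$ are $n=2$ and $(c,d)\in\{(4,2),(2,3)\}$. Here $\gamma=3$ and $\rho=1$. Since $d<c+2$, the locus $D_0(s)$ is empty. So $X$ is smooth, and $\cM$ is a line bundle generated by two sections, whence $c_1(\cM)^2=0$. Taking determinants in \eqref{eq_main}, we find $\cU\cong\cM^{-1}(1)$. An isomorphism $\cU\cong\cL$ would give $\cO_X(1)\cong\cM^{\otimes(c+1)}$, which is impossible because $d\ge2$. Thus $U$ and $L$ are non-isomorphic irreducible modules. Hence $\hom(U,L)=0$, and \eqref{eq_mu} again gives the claim.

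Finally let $d=1$, so that $n\ge3$ and $X$ is a smooth connected curve, say of genus $g$. A bundle $\cE$ on $X$ is Ulrich exactly when $\cE(-1)$ has no cohomology. In particular $\cL$ and $\cU$ have the same slope. By Riemann--Roch and Proposition \ref{prop_ext},
\[
\rho(g-1)=\ext^1(L,U)-\hom(L,U)\ge\gamma\rho\ge2\rho.
\]
Let $\nu$ be the size of $E_b$. The scheme $\Rep_\nu(X)$ parametrises Ulrich bundles of rank $2\rho b$ together with a basis of their sections. It is thus a principal $\GL(\nu)$-bundle over an open substack of the stack of vector bundles of that rank. This stack is smooth of dimension $(2\rho b)^2(g-1)$, so $\mu(E_b)=(2\rho b)^2(g-1)\ge\rho^2b^2$.
\end{proof}

\begin{theorem}\label{thm_all}
For every linear determinantal locus $X$ with $c\ge2$ satisfying \eqref{star}, and every $b\ge1$, we have $\mu(E_b)\ge\rho^2b^2$. In particular $X$ is Ulrich wild.
\end{theorem}

\begin{proof}
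Choose the coordinates $x_0,\dots,x_d$ for $X$ as in Section \ref{sec2}. Let $P^\circ\subset P$ be the set of matrices $s'$ such that $X_{s'}=D_{n-1}(s')$ does not meet $\{x_0=\dots=x_d=0\}$. It is open and irreducible, and it contains $s$. For $s'\in P^\circ$ we have $\dim X_{s'}\le d$. Every component of $X_{s'}$ has codimension at most $c$, so $X_{s'}$ is a linear determinantal locus.

Fix $b$, and let $\nu$ be the size of $E_b$. The equations of $\Rep_\nu(X_{s'})$ depend polynomially on $s'$. These schemes are therefore the fibres of a morphism of finite type $\mathcal R\to P^\circ$.

We claim that the modules $E_b(s')$ define a section $\tau:P^\circ\to\mathcal R$. Their linear resolutions begin with
\[
W\otimes S(-1)\longrightarrow V\otimes S,
\]
where the vector spaces $V$ and $W$ are fixed and the map depends linearly on $s'$. The module $E_b(s')$ is free over $T$ on $V$. Taking the part of degree one of its resolution, we see that
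\[
W\oplus(V\otimes T_1)\longrightarrow V\otimes S_1
\]
is bijective for every $s'\in P^\circ$. The matrix $\Phi_j$ of multiplication by $y_j$ is obtained by applying the inverse of this map to $V\otimes y_j$ and projecting to $V\otimes T_1$. It thus depends regularly on $s'$, which proves the claim.

By Chevalley's theorem \cite[Th\'eor\`eme 13.1.3]{EGA}, the local dimension of the fibres of $\mathcal R\to P^\circ$ is upper semicontinuous on $\mathcal R$. Pulling back by $\tau$, we find that
\[
\{s'\in P^\circ:\ \mu(E_b(s'))\ge\rho^2b^2\}
\]
is closed. It is dense by Proposition \ref{prop_general}, so it contains $s$.

Since $\nu$ is proportional to $b$, the numbers $(\dim\Rep_\nu(X)-\nu^2)/\nu$ are unbounded. By Lemma \ref{lem_wild}, $X$ is Ulrich wild.
\end{proof}

Theorems \ref{thm_strict} and \ref{thm_all} prove Theorem A.

\subsection{Consequences}

\begin{corollary}
Conjecture 6.1 of \cite{KMR2} holds over $\CC$. A general linear determinantal locus of positive dimension and codimension at least two is Ulrich wild, unless it is a linear space, a rational normal curve, the cubic scroll in $\PP^4$ or the quartic scroll in $\PP^5$.
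\end{corollary}

\begin{proof}
If \eqref{star} fails, then either $n=1$, or $n=2$ and $c(d-1)\le3$. In the first case $X$ is a linear space. In the second, either $d=1$, or $d=2$ and $c\in\{2,3\}$. A general $X$ is then a smooth rational normal scroll of dimension $d$ and degree $c+1$.
\end{proof}

\begin{remark}
The number $\gamma$ detects the exceptions. It equals $-1$ for rational normal curves, $1$ for the cubic scroll and $2$ for the quartic scroll. This agrees with the fact that the Kronecker quiver is of finite type with at most one arrow, tame with two, and wild with three or more. Away from these cases the bound grows quickly. For example, a normal fivefold in $\PP^8$ defined by a $5\times7$ matrix has $\rho=35$ and $\dim\Ext^1_X(\cL,\cU)\ge700$.
\end{remark}

\begin{remark}
The Kronecker quiver with three arrows has arbitrarily large families of representations whose endomorphisms are scalars. If $X$ is smooth, Theorem \ref{thm_strict} therefore yields arbitrarily large families of simple Ulrich bundles. These are extensions of Ulrich bundles, so they are not stable. Our argument does not decide whether $X$ has stable Ulrich sheaves of arbitrarily large rank.
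\end{remark}

\end{document}
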